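\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}

\title[Spectral gaps without exponential decay]{Spectral gaps without exponential decay for damped waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a spectral gap for the damped wave equation on a closed
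manifold does not imply exponential decay, however many derivatives the
data have. On $\T^d$, $d\ge3$, we give an explicit analytic metric, as close
to flat as desired, and an analytic damping $a\ge0$ for which the real parts
of the eigenvalues converge to a negative constant, while the exact decay
rate for data with $k$ extra derivatives is $t^{-5k/2}$. Subtracting a small
constant from $a$ preserves the gap and produces exponentially growing
smooth solutions. On the flat torus $\T^2$ we construct a bounded measurable
damping with a gap and no decay rate faster than polynomial.

Conversely, a gap always gives polynomial decay. On a product manifold with
arbitrary bounded measurable transverse damping, every high frequency octave
contains an eigenvalue whose distance to the imaginary axis is bounded by a
self-adjoint ground-state energy. In that setting a gap is equivalent to
exponential stability.
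\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of the damped wave equation are the decay rates of its
modes. For data of finite energy they do not determine the decay of
solutions: Lebeau's formula for the best uniform rate also involves the least
average of the damping along geodesics \cite{Lebeau}. This second obstruction
comes from wave packets of arbitrarily high frequency, so one may hope to
remove it by assuming that the data are regular. The standard proofs of
exponential decay for regular data use two facts: a strip free of
eigenvalues, and a polynomial resolvent bound in that strip
\cite{Schenck,Nonnenmacher,DJN}.

This leaves two questions. Does the first fact alone give exponential decay
for regular data? And in which geometries must slow decay come from
eigenvalues? Shin \cite{Shin} raised the second question for rough
transverse damping on $\T\times Y$. He answered it for a logarithmic cusp
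and its lower-order perturbations, by solving a model operator.

We answer the first question negatively in every dimension $d\ge2$. We
answer the second positively for every damping with a critical profile in
Shin's sense. Write $\cA$ for the damped-wave generator, and say that it has
a \emph{gap} if $\sup\Re\spec(\cA)<0$. The results on gaps are
\begin{equation}\label{eq:summary}
\begin{aligned}
 \text{gap}&\ \not\Longrightarrow\
   \|e^{t\cA}\cA^{-k}\|=O(t^{-\infty})\text{ for some }k
   &&\text{(Theorems \ref{thm:A}, \ref{thm:B})},\\
 \text{gap}&\ \Longrightarrow\ \|e^{t\cA}\cA^{-1}\|=O(t^{-1/(d-1)})
   &&\text{(Theorem \ref{thm:C})},\\
 \text{gap}&\ \Longleftrightarrow\ \text{exponential stability}
   &&\text{(products, Theorem \ref{thm:D})}.
\end{aligned}
\end{equation}
To our knowledge, Theorems~\ref{thm:A} and~\ref{thm:B} are the first
examples of their kind for the damped wave equation.

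\subsection{Setting}

Let $(X,g)$ be a closed connected Riemannian manifold of dimension $d\ge2$,
and let $\T=\R/2\pi\mathbb Z$. For real $a\in L^\infty(X)$ consider
\[
  \partial_t^2u-\Delta_gu+a\,\partial_tu=0 .
\]
The energy space is $\cH=(H^1(X)/\C)\times L^2(X)$, with squared norm
$\|\nabla u\|^2+\|v\|^2$. The generator and the stationary operator are
\[
 \cA_a([u],v)=([v],\Delta_gu-av),\qquad P_a(z)=-\Delta_g+za+z^2,
\]
with domains $(H^2/\C)\times H^1$ and $H^2$. We omit the subscript when the
damping is clear. For smooth $a$ one has
$\mathcal D(\cA^k)=(H^{k+1}/\C)\times H^k$, so $\|e^{t\cA}\cA^{-k}\|$ is the
uniform decay rate for data with $k$ extra derivatives.

\subsection{Gaps without exponential decay}

The main example is explicit. Let $d\ge3$, and use coordinates
$(x,y,w)\in\T\times\T^{d-2}\times\T$. Fix $0<\eps\le1/4$ and
$0<\kappa\le\eps^2/8$. Put $\alpha(x)=1+\eps\sin x$, $\beta=\sqrt{1-\eps^2}$,
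and
\begin{equation}\label{eq:example}
 g=\alpha\,(dx^2+|dy|^2)+\frac{\alpha}{\alpha+\eps^2\sin^2y_1}\,dw^2,
 \qquad
 a=\kappa\Bigl(1-\frac{\beta\cos x}{\alpha}\Bigr).
\end{equation}
With $x_*=-\arcsin\eps$ we have $\alpha a=\kappa(1-\cos(x-x_*))$. Thus
$a\ge0$, and $a$ vanishes only on $\{x=x_*\}$.

\begin{thmx}[An analytic example]\label{thm:A}
For the metric and damping \eqref{eq:example}, the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The generator has a gap, and every eigenvalue satisfies
\[
  \Bigl|\Re z+\frac\kappa2\Bigr|\le\frac C{1+|z|}.
\]
\item For every integer $k\ge1$,
\[
  \|e^{t\cA}\cA^{-k}\|\asymp t^{-5k/2},\qquad t\ge1 .
\]
\end{enumerate}
\end{thmx}

The eigenvalues therefore approach the same vertical line as for the constant
damping $\kappa$. Adding a constant to $a$ moves this line, and gives two
further failures of spectral prediction.

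\begin{corollary}[Positive and indefinite damping]\label{cor:shift}
For \eqref{eq:example} there are $0<\delta_0\le\gamma$ such that
$\spec(\cA_{a+\delta})\subset\{\Re z\le-\gamma\}$ for all real $\delta$ with
$|\delta|\le\delta_0$. For each such $\delta$, and all $U$ in a residual
subset of $(C^\infty/\C)\times C^\infty$,
\[
  \limsup_{t\to\infty}\frac1t\log\|e^{t\cA_{a+\delta}}U\|\ge-\frac\delta2 .
\]
\end{corollary}

For $\delta>0$ the damping is strictly positive, and smooth solutions still
decay more slowly than every mode. For $\delta<0$ the equation is spectrally
stable and has exponentially growing smooth solutions.

Roughness of the damping can replace both the curvature and the third
dimension.

\begin{thmx}[A rough example on the flat torus]\label{thm:B}
On the flat torus $\T^2$ there is a measurable damping $0\le a\le1$ such that
$\spec(\cA)\subset\{\Re z<-1/8\}$ and, along a sequence $t_n\to\infty$,
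\[
  \|e^{t_n\cA}\cA^{-k}\|\ge c_k\,t_n^{-56k}\qquad\text{for every }k\ge1 .
\]
\end{thmx}

\subsection{What the spectrum determines}

Polynomial decay is the worst behavior compatible with a gap.

\begin{thmx}[A gap gives polynomial decay]\label{thm:C}
Let $X$ be arbitrary and $0\le a\in L^\infty(X)$. If $\cA$ has a gap, then
for $s\in\R$ and $t\ge1$,
\[
 \|(is-\cA)^{-1}\|\le C(1+|s|)^{d-1},\qquad
 \|e^{t\cA}\cA^{-1}\|\le Ct^{-1/(d-1)} .
\]
\end{thmx}

Now let $X=M\times Y$ be a Riemannian product of closed connected manifolds
of positive dimension. A \emph{transverse frequency} is a number $\sigma>0$
with $\sigma^2\in\spec(-\Delta_Y)$. For a damping that depends only on the
point of $M$, set
\[
  \Lambda(S)=\min\spec(-\Delta_M+Sa),\qquad S>0 .
\]

\begin{thmx}[Spectral realization on products]\label{thm:D}
Let $0\le a\in L^\infty(M)$ be nontrivial. There is $C>0$ such that for every
large $S$ there are a transverse frequency $\sigma\in[S,2S]$ and an
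eigenvalue $z$ of $\cA$ with
\[
  |z-i\sigma|\le C\,\Lambda(S)/S .
\]
\end{thmx}

For $M=\T$, let $\Theta_a(r)$ be the least average of $a$ over an interval of
radius $r$. Following \cite{Shin}, call $L(S)=\ell(\log(eS))$ a
\emph{critical gauge} if $\ell\ge1$ is nondecreasing, unbounded, and
satisfies $\ell(2u)\le C\ell(u)$ for large $u$.

\begin{corollary}[Critical profiles are spectral]\label{cor:product}
In the setting of Theorem~\ref{thm:D}:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\cA$ has a gap if and only if $\essinf a>0$, if and only if $e^{t\cA}$
is exponentially stable.
\item If $M=\T$ and $\Theta_a(r)\asymp L(1/r)^{-1}$ as $r\downarrow0$ for a
critical gauge $L$, then for every large $S$ there is an eigenvalue with
$\Im z\asymp S$ and $-\Re z\asymp L(S)^{-1}$.
\end{enumerate}
\end{corollary}

Part (b) needs no pointwise profile. It covers, for instance, the indicator
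functions of open dense sets constructed in \cite[Theorem~C]{Shin}.

\subsection{Scope and limitations}

We do not decide whether a gap implies exponential decay of regular data for
\emph{smooth} damping on a surface. We do not claim that the exponents in
Theorems~\ref{thm:B} and~\ref{thm:C} are optimal. Theorem~\ref{thm:D} gives
the existence of eigenvalues, but not the two-term asymptotics or the
multiplicities that \cite{Shin} obtains for the cusp.

\subsection{Comparison with prior work}

Gaps in the presence of undamped geodesics are known when those geodesics are
hyperbolic; see \cite{Lebeau,Schenck,Nonnenmacher,DJN}. In
\cite{Schenck,Nonnenmacher,DJN} the resolvent is polynomially bounded in a
strip, and regular data decay exponentially. The undamped closed geodesics
$\{x=x_*,\ y=\text{const},\ \sin y_1=0\}$ of \eqref{eq:example} are not
hyperbolic. Their linearized flow is a rotation in the $y_1$ direction and a
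shear in the others. So Theorem~\ref{thm:A} also gives a negative answer,
without hyperbolic instability, to the question whether the decay rates of
modes approach the least geodesic average of the damping
\cite[\S2.3]{Nonnenmacher}.

The closest precedents for its mechanism involve complex coefficients.
Renardy's equation $u_{tt}=\Delta u+e^{iy}u_x$ on $\T^2$ has imaginary
spectrum and a positive growth bound \cite{Renardy}. Asch and Lebeau
\cite{AschLebeau} showed, by a complex canonical transformation, that an
additional analytic self-adjoint term can open a gap for damped waves on the
sphere. Arnaiz and Rivi\`ere \cite{ArnaizRiviere} proved an analogue for
harmonic oscillators. The general principle, that analyticity and nontrapping
keep eigenvalues away from the boundary of the pseudospectrum, is due to
Dencker, Sj\"ostrand and Zworski \cite{DSZ}. Our complex translation is an
elementary case of it. The new point is that no additional term is needed:
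the Laplace--Beltrami operator supplies one through the ground-state energy
of a transverse oscillator.

Theorem~\ref{thm:B} uses the averaging conjugation of Sj\"ostrand
\cite{Sjostrand}, with explicit constants. Theorem~\ref{thm:C} adapts known
methods. It combines the determinant bounds of \cite{Sjostrand,Hitrik} with
the maximum principle of Tang and Zworski \cite{TZ}, much as Bony and Petkov
\cite{BonyPetkov} did in scattering theory. Theorem~\ref{thm:D} draws on two
earlier ideas: finding eigenvalues of quadratic pencils from traces
\cite{CHL}, and using analyticity in a coupling constant to produce spectrum
\cite{Christiansen}. Here the trace is taken at a power of order $\log S$,
which locates an eigenvalue up to a constant factor.

\subsection{Strategy and organization}

In \eqref{eq:example}, the $w$-circles over $\{\sin y_1=0\}$ form a family of
closed geodesics of equal length. A ray can stay at $x=x_*$ forever. A wave
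of frequency $s$, however, carries an oscillator energy of order $s$ in the
$y_1$ direction, and this energy depends on $x$. The resulting force moves the
wave by $t^2/s$ in time $t$. The accumulated damping is $t^5/s^2$, so the wave
survives until $t\asymp s^{2/5}$. In the eigenvalue equation, the same force
cancels the variable part of the damping after a complex translation of $x$.

For Theorem~\ref{thm:B} we remove the damping from a sequence of long, thin
tubes that do not close up. Below a certain frequency a tube is too thin to
move the spectrum. Above that frequency it can be averaged away.

Section~\ref{sec:prelim} collects the analytic inputs. Part~\ref{part:one}
proves Theorems~\ref{thm:A} and~\ref{thm:B}, and Part~\ref{part:two} proves
Theorems~\ref{thm:C} and~\ref{thm:D}.

\section{Preliminaries and analytic inputs}\label{sec:prelim}

\subsection{Conventions}

Unmarked norms of functions are $L^2$ norms, and $\langle s\rangle=1+|s|$.
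Constants may depend on the metric and the damping, but not on the frequency.

The operator $\cA_0$ is skew-adjoint with compact resolvent, and
$\|\cA_a-\cA_0\|\le\|a\|_\infty$. Hence $\spec(\cA_a)$ is discrete and lies in
$\{|\Re z|\le\|a\|_\infty\}$. By complex conjugation it suffices to study
$\Im z\ge0$. A number $z\ne0$ is an eigenvalue exactly when $P_a(z)$ has a
kernel. Otherwise $P_a(z)$ is invertible, and $zP_a(z)^{-1}f$ is the second
component of $(z-\cA_a)^{-1}(0,f)$. We also have
\begin{equation}\label{eq:im}
 \Im\langle P_a(z)u,u\rangle=\Im z\int_X(a+2\Re z)|u|^2 .
\end{equation}
If $\int a\ne0$, then $0$ is not an eigenvalue: $\cA_a([u],v)=0$ makes $v$
constant, and integrating $\Delta_gu=av$ gives $v=0$. If $a\ge0$, then $\cA_a$
generates a contraction semigroup.

\subsection{External inputs}

We use the following results.

\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=*]
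\item\label{E:BT} Let $a\ge0$, $i\R\cap\spec(\cA)=\varnothing$ and $\nu>0$.
Either of the bounds $\|(is-\cA)^{-1}\|=O(|s|^\nu)$ and
$\|P(is)^{-1}\|=O(|s|^{\nu-1})$ as $|s|\to\infty$ implies
$\|e^{t\cA}\cA^{-1}\|=O(t^{-1/\nu})$
(\cite[Theorem~2.4]{BT}, \cite[Proposition~2.4]{ALN}).

\item\label{E:Weyl} On a closed $n$-manifold, the number of Laplace
eigenvalues up to $\lambda^2$ is $c\lambda^n+O(\lambda^{n-1})$
\cite{Hormander}. So a unit interval near $\lambda$ contains
$O(\langle\lambda\rangle^{n-1})$ frequencies, and the gaps between consecutive
frequencies are bounded.

\item\label{E:Sogge} On $\T^2$, the projector $\Pi_j$ onto frequencies
$j\le|k|<j+1$ satisfies $\|\Pi_ju\|_{L^6}\le C\langle j\rangle^{1/6}\|u\|$
\cite{Sogge}. By Cauchy--Schwarz with weights $\langle j-|s|\rangle$,
\[
 \|u\|_{L^6}\le C\langle s\rangle^{1/6}
 \bigl(\|u\|+\langle s\rangle^{-1}\|(\Delta+s^2)u\|\bigr),\qquad s\in\R .
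\]

\item\label{E:trace} Let $T$ be of trace class, with eigenvalues $\nu_j$
counted with algebraic multiplicity. Then $\tr T=\sum\nu_j$ and
$\sum|\nu_j|\le\|T\|_{\mathfrak S_1}$. If $1-T$ is invertible, then
$\|(1-T)^{-1}\|\le\det(1+|T|)/|\det(1-T)|$ \cite[Chapters II, III, V]{GK}.
Here and below $\mathfrak S_p$ is the Schatten class.
\end{enumerate}

\subsection{Two elementary lemmas}

\begin{lemma}[Quasimodes and regular data]\label{lem:quasi}
Let $a\ge0$ be nontrivial. For $k\ge1$ and $t\ge0$,
\begin{equation}\label{eq:powers}
 c_k\|e^{t\cA}\cA^{-1}\|^k\le\|e^{t\cA}\cA^{-k}\|
 \le\|e^{(t/k)\cA}\cA^{-1}\|^k .
\end{equation}
If $s,T\ge1$ and $\|P(is)u\|\le(s/T)\|u\|$ for some $u\ne0$, then
$\|e^{t\cA}\cA^{-1}\|\ge1/(4s)$ for $0\le t\le T/2$.
\end{lemma}

\begin{proof}
The upper bound in \eqref{eq:powers} is the semigroup law. Generators of
contraction semigroups satisfy $\|\cA W\|^2\le4\|W\|\|\cA^2W\|$ \cite{KR}.
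Iterating gives $\|\cA^{k-1}W\|^k\le C_k\|W\|\|\cA^kW\|^{k-1}$, and the choice
$W=e^{t\cA}\cA^{-k}U$ gives the lower bound.

Next let $U=([u],isu)$. Then $(is-\cA)U=(0,P(is)u)$ has norm at most
$\|U\|/T$. Hence $\|\cA U\|\le2s\|U\|$ and, by Duhamel's formula,
$\|e^{t\cA}U\|\ge(1-t/T)\|U\|$.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $F$ be an operator-valued function, holomorphic near
$\{|z-z_0|\le2r\}$, and let $N\ge\max(1,1/r)$. Suppose that $\|F\|\le e^N$ on
this disc, and that $\|F(z)\|\le1/\Re(z-z_0)$ on its open right half. Then
$\|F(z_0)\|\le e^{2/r}N$.
\end{lemma}

\begin{proof}
Write $z=z_0+1/N+\xi+i\eta$, and consider the half-disc $\xi^2+\eta^2\le r^2$,
$\xi\le0$. The harmonic function $h=r^{-2}(\eta^2-\xi^2-2r\xi)$ is at least
$1$ on the arc and nonnegative on the diameter. So the subharmonic function
$\log\|F\|$ is at most $\log N+Nh$ on the boundary, and hence inside. At $z_0$
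we have $h\le2/(rN)$.
\end{proof}

\part{Gaps without exponential decay}\label{part:one}

\section{The spectral line: proof of Theorem \ref{thm:A}(a)}

In this section and the next, $g$ and $a$ are given by \eqref{eq:example}.

\subsection{Reduction to Fourier blocks}

Put $\varrho=\sqrt{\det g}/\alpha$, and let $\nabla$ be the flat gradient in
$(x,y)$. Then
\[
 \alpha\Delta_g=\varrho^{-1}\nabla\cdot\varrho\nabla
    +(\alpha+\eps^2\sin^2y_1)\,\partial_w^2 .
\]
Thus $\alpha\varrho^{1/2}P_{a+\delta}(z)\varrho^{-1/2}$ acts on functions
$v(x,y)e^{imw}$ as
\begin{equation}\label{eq:block}
 Q_m(z)=-\partial_x^2+B_m+q+\bigl(m^2+z^2+(\kappa+\delta)z\bigr)\alpha
        -z\kappa\beta\cos x,
\end{equation}
where
\[
 B_m=-\Delta_y+\eps^2m^2\sin^2y_1,\qquad
 q=\varrho^{-1/2}\,\nabla\cdot\nabla\varrho^{1/2}.
\]
We use the flat $L^2$ norm, which is equivalent to the Riemannian one. On the
strip $|\Im x|\le1$ we have $\Re\alpha\ge1-\frac14\cosh1>\frac12$. Hence $q$
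extends to that strip as a bounded holomorphic function of $x$.

\begin{lemma}[Ground-state energy]\label{lem:ground}
The least eigenvalue $\mu_m$ of $B_m$ satisfies
$\eps|m|-1\le\mu_m\le C\langle m\rangle$.
\end{lemma}

\begin{proof}
It suffices to work in the variable $y_1$. Let $\nu=\sqrt{1+\eps^2m^2}-1$ and
$\phi=\nu\sin y_1\cos y_1$. Then
\[
 \phi^2-\phi'\le(\nu^2+2\nu)\sin^2y_1-\nu=\eps^2m^2\sin^2y_1-\nu .
\]
Therefore $0\le\|v'+\phi v\|^2\le\langle B_mv,v\rangle-\nu\|v\|^2$, and
$\nu\ge\eps|m|-1$. For the upper bound, test with a bump of width
$\langle m\rangle^{-1/2}$ at $y_1=0$.
\end{proof}

\subsection{Complex translation}

\begin{proposition}[Location of the eigenvalues]\label{prop:line}
Uniformly for $|\delta|\le1$, every eigenvalue of $\cA_{a+\delta}$ satisfies
$|\Re z+(\kappa+\delta)/2|\le C/(1+|z|)$.
\end{proposition}

\begin{proof}
Since $\Re z$ is bounded, we may assume that $s=\Im z$ is large. There are $m$
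and $v\ne0$ with $Q_m(z)v=0$. Put $\tau=\Re z+(\kappa+\delta)/2$. Then
\[
 m^2+z^2+(\kappa+\delta)z=2is\tau-E,\qquad E=s^2-m^2+O(1)\in\R,
\]
and the equation reads
\begin{equation}\label{eq:eigen}
 (-\partial_x^2+B_m+F)v=0,\qquad
 F=(2is\tau-E)\alpha-is\kappa\beta\cos x+\tilde q .
\end{equation}
Here $\tilde q=q-\kappa\beta(\Re z)\cos x$ is bounded on the strip, uniformly
in $z$ and $m$.

\emph{Step 1: $E\ge\eps s/4$.} This is clear if $|m|\le s/2$. Pair
\eqref{eq:eigen} with $v$ and take real parts. Lemma~\ref{lem:ground} gives
\[
  E\int\alpha|v|^2\ge(\eps|m|-C)\|v\|^2 .
\]
As $0<\alpha\le5/4$, the claim follows for $|m|\ge s/2$ as well.

\emph{Step 2: continuation of $v$.} Expand $v=\sum v_n(y)e^{inx}$, and
likewise $F$. Then $\|F_n\|_\infty\le Ke^{-|n|}$, where $K$ depends on $z$ and
$m$. Since $B_m\ge0$,
\begin{equation}\label{eq:fourier}
 n^2\|v_n\|\le\|(n^2+B_m)v_n\|\le K\sum_{n'}e^{-|n-n'|}\|v_{n'}\| .
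\end{equation}
Let $\omega_n=\exp(\frac34\min(|n|,N))$. Young's inequality gives
$\sum n^4\omega_n^2\|v_n\|^2\le K'\sum\omega_n^2\|v_n\|^2$, with $K'$
independent of $N$. Absorb the terms with $n^4\ge2K'$ and let $N\to\infty$.
This shows that $e^{3|n|/4}\|v_n\|$ is square summable. By
\eqref{eq:fourier}, so is $e^{3|n|/4}\|(n^2+B_m)v_n\|$. Hence, for
$|\eta|<3/4$, the function $v_\eta=v(\cdot+i\eta,\cdot)$ is a nonzero element
of $H^2$. It solves \eqref{eq:eigen} with $F(x+i\eta,y)$ in place of $F$.

\emph{Step 3: cancellation.} Define $\eta$ by
\[
  \tanh\eta=-\frac{s\kappa\beta}{\eps E}.
\]
By Step 1 the right side has modulus at most $4\kappa/\eps^2\le1/2$, so
$|\eta|<3/4$. For real $x$,
\[
 \Im\bigl(E\alpha(x+i\eta)+is\kappa\beta\cos(x+i\eta)\bigr)
 =(\eps E\sinh\eta+s\kappa\beta\cosh\eta)\cos x=0 .
\]
Pair the translated equation with $v_\eta$ and take imaginary parts:
\[
 2s\tau\int\Re\alpha(x+i\eta)\,|v_\eta|^2
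   =-\int\Im\tilde q(x+i\eta,y)\,|v_\eta|^2 .
\]
Since $\Re\alpha>1/2$ on the strip, $|\tau|\le C/s$.
\end{proof}

Take $\delta=0$. As $a>0$ almost everywhere, \eqref{eq:im} excludes nonzero
imaginary eigenvalues. So the spectrum lies in $\{\Re z<0\}$. By
Proposition~\ref{prop:line}, only finitely many eigenvalues have
$\Re z>-\kappa/4$. This proves Theorem~\ref{thm:A}(a).

\section{The sharp decay rate: proof of Theorem \ref{thm:A}(b)}

Take $\delta=0$ and $z=is$ in \eqref{eq:block}, with $s$ large. On an
eigenspace of $B_m$ with eigenvalue $\mu$, the operator $Q_m(is)-q$ is
\[
 \mathcal L=-\partial_x^2+V+isb,\qquad
 V=\mu-E\alpha,\quad b=\alpha a,\quad E=s^2-m^2 .
\]
Translate $x$ so that $x_*$ becomes $0$. Then $b(x)\asymp x^2$ on
$[-\pi,\pi]$, and $\alpha'(0)=\eps\beta>0$. Put
\[
  r=s^{-1/5},\qquad I_j=(-jr,jr).
\]

\subsection{The resolvent bound}

\begin{proposition}\label{prop:upper}
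For large $s$, $\|P(is)^{-1}\|\le Cs^{-3/5}$.
\end{proposition}

\begin{proof}
Since $q$ is bounded, it suffices to prove $\|v\|\le Cs^{-3/5}\|f\|$ for
$f=\mathcal Lv$, uniformly in $m$ and $\mu\ge\eps|m|-1$. If $E\le\eps s/4$,
then $|m|\ge s/2$ and $V\ge\eps s/8$, and the real part of
$\langle f,v\rangle$ gives a stronger bound. So assume $E\ge\eps s/4$, and set
\[
  p^2=|V(0)|+Er .
\]
Then $p\ge cs^{2/5}$ and $pr\ge1$. On $I_4$ we have $-V'\asymp E$ and
$|V|\le Cp^2$.

\emph{Step 1: the damped region.} Let $\phi=-v''+Vv=f-isbv$, and put
$N_1=\|v\|_{L^2(\T\setminus I_1)}$ and $N_2=\|\phi\|_{L^2(I_4)}$. From
$s\int b|v|^2\le\|f\|\|v\|$ and $sr^2=s^{3/5}$ we get
\begin{equation}\label{eq:N}
 N_1^2\le Cs^{-3/5}\|f\|\|v\|,\qquad
 N_2^2\le2\|f\|^2+Cs^{3/5}\|f\|\|v\| .
\end{equation}
Let $\psi$ be a cutoff at scale $r$, supported in $I_4\setminus I_1$ and equal
to $1$ on $I_3\setminus I_2$. Pairing $\phi$ with $\psi^2v$ gives
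$\|\psi v'\|^2\le C(N_1N_2+p^2N_1^2)$. Let $\chi$ be a cutoff at scale $r$,
supported in $I_3$ and equal to $1$ on $I_2$. Put $u=\chi v$ and
$G=-u''+Vu=\chi\phi-2\chi'v'-\chi''v$. Then
\begin{equation}\label{eq:G}
  \|G\|\le C\bigl(N_2+(p/r)N_1\bigr).
\end{equation}

\emph{Step 2: escape from the undamped region.} We have
\[
  (|u'|^2-V|u|^2)'=-V'|u|^2-2\Re(G\bar u').
\]
Integrating this against $1$, and then against $x$, gives
\[
 E\|u\|^2\le C\|G\|\|u'\|,\qquad
 \Bigl|\int|u'|^2-V|u|^2\Bigr|\le Cr\|G\|\|u'\| .
\]
By Poincar\'e's inequality, also
$|\int|u'|^2+V|u|^2|\le\|G\|\|u\|\le Cr\|G\|\|u'\|$. Adding the last two
bounds gives $\|u'\|\le Cr\|G\|$. Hence
\[
  Er\|u\|^2+\Bigl|\int V|u|^2\Bigr|\le Cr^2\|G\|^2 .
\]
Since $|V-V(0)|\le CEr$ on $I_3$, it follows that $p\|u\|\le Cr\|G\|$.

\emph{Step 3: conclusion.} By \eqref{eq:G}, \eqref{eq:N} and
$r/p\le Cs^{-3/5}$,
\[
 \|v\|\le\|u\|+N_1\le C\Bigl(N_1+\frac rpN_2\Bigr)
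 \le Cs^{-3/5}\|f\|+C\bigl(s^{-3/5}\|f\|\|v\|\bigr)^{1/2}.
\]
Young's inequality finishes the proof.
\end{proof}

\subsection{Matching quasimodes}

\begin{proposition}\label{prop:lower}
For large integers $m$ there are $s_m=m+O(1)$ and $u_m\ne0$ with
$\|P(is_m)u_m\|\le Cs_m^{3/5}\|u_m\|$.
\end{proposition}

\begin{proof}
Take $\mu=\mu_m$, $E=\mu_m/\alpha(0)$ and $s=s_m=\sqrt{m^2+E}$. Then $V(0)=0$,
and $E\asymp s$ by Lemma~\ref{lem:ground}. On $[r,2r]$ the function
$\xi=\sqrt{-V}$ is real, with $\xi\asymp s^{2/5}$ and $\xi'=O(s^{3/5})$. Fix
$0\ne\chi\in C_c^\infty(1,2)$ and put
\[
  v=\chi(x/r)\exp\Bigl(i\int_r^x\xi\Bigr).
\]
Then
\[
 \|\mathcal Lv\|\le C\bigl(r^{-2}+r^{-1}s^{2/5}+s^{3/5}+sr^2\bigr)\|v\|
 \le Cs^{3/5}\|v\| .
\]
Let $u_m$ be the product of $v$, the ground state of $B_m$, and
$\varrho^{-1/2}e^{imw}$. The term $q$ adds only $O(\|u_m\|)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:A}(b) and Corollary \ref{cor:shift}}

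Proposition~\ref{prop:upper} and \ref{E:BT} give
$\|e^{t\cA}\cA^{-1}\|\le Ct^{-5/2}$. Proposition~\ref{prop:lower} and
Lemma~\ref{lem:quasi} give $\|e^{t\cA}\cA^{-1}\|\ge c/m$ for $t\le cm^{2/5}$.
Choosing $m\asymp t^{5/2}$ proves Theorem~\ref{thm:A}(b) for $k=1$, and
\eqref{eq:powers} gives every $k$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:shift}]
By Proposition~\ref{prop:line} there is $s_0$ such that, for
$|\delta|\le\kappa/4$, all eigenvalues with $|\Im z|\ge s_0$ have
$\Re z\le-\kappa/4$. For small $\gamma\le\kappa/4$, the compact rectangle
$[-\gamma,2]+i[-s_0,s_0]$ misses $\spec(\cA_a)$. It therefore misses
$\spec(\cA_{a+\delta})$ for small $|\delta|$. This proves the first assertion.

Write $\cA'=\cA_{a+\delta}$ and fix $\omega<-\delta/2$. It suffices to show
that the smooth $U$ with $\sup_{t\ge0}e^{-\omega t}\|e^{t\cA'}U\|<\infty$ form
a meager set. Suppose not. The Banach--Steinhaus theorem then gives $k$ such
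that $\|e^{t\cA'}(\cA')^{-k}\|\le Ce^{\omega t}$. Take the Laplace transform
and use
\[
 (z-\cA')^{-1}=z^k(z-\cA')^{-1}(\cA')^{-k}-\sum_{j<k}z^j(\cA')^{-j-1}.
\]
It follows that the resolvent is holomorphic and $O(\langle z\rangle^k)$ in
every half-plane $\Re z\ge\omega'>\omega$.

Hence $F(z)=zP_{a+\delta}(z)^{-1}$ is $O(s_m^k)$ on a disc of fixed radius
about $z_m=-\delta/2+is_m$. On the right half of this disc, \eqref{eq:im} and
$a\ge0$ give $\|F(z)\|\le1/\Re(z-z_m)$. Lemma~\ref{lem:max}, with
$N=(k+1)\log s_m$, yields $\|F(z_m)\|\le C\log s_m$. But
\[
  P_{a+\delta}(z_m)=P_a(is_m)-\delta a/2-\delta^2/4,
\]
so Proposition~\ref{prop:lower} gives $\|F(z_m)\|\ge cs_m^{2/5}$. This is a
contradiction.
\end{proof}

\section{Thin tubes on the flat torus: proof of Theorem \ref{thm:B}}

In this section, constants without a subscript are absolute.

\subsection{The construction}

Let $\Phi_N(\theta)=|N^{-1}\sum_{j=0}^{N-1}e^{ij\theta}|^2$. Its Fourier
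coefficients are nonnegative, sum to $1$, and vanish at frequencies of modulus
at least $N$. Its mean is $1/N$. Moreover
\[
 0\le\Phi_N\le1,\qquad 1-\Phi_N(\theta)\le N^2\theta^2,\qquad
 \Phi_{NN'}(\theta)=\Phi_N(\theta)\Phi_{N'}(N\theta)\le\Phi_N(\theta).
\]
Put $m_n=2^{n+2}$. For powers of two $H_1<H_2<\cdots$ with $H_n\ge m_n^4$, to
be chosen, define
\[
 b_n=\Phi_{m_n}(x_1)\,\Phi_{H_n^{12}}(x_2-H_nx_1),\qquad
 a_n=\prod_{j=1}^n(1-b_j),\qquad a=\lim_{n\to\infty}a_n,
\]
with $a_0=1$. Then $0\le a\le1$. Also $a$ is nontrivial, since $a\ge1-\sum b_n$
and the means of the $b_n$ sum to at most $1/4$.

Let $\Sigma=\{z\ne0:-1/8\le\Re z\le0\}$. We will choose the $H_n$ so that, for
each $n$,
\begin{equation}\label{eq:ind}
  |z|\,\|u\|\le C_n\|P_{a_n}(z)u\|,\qquad z\in\Sigma,\ u\in H^2(\T^2).
\end{equation}

\subsection{High frequencies}

\begin{lemma}[Quantitative averaging]\label{lem:high}
If $H_n$ exceeds an absolute constant, then \eqref{eq:ind} holds for
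$|\Im z|\ge H_n^{23}$.
\end{lemma}

\begin{proof}
Write $H=H_n$, $s=\Im z\ge H^{23}$ and $f=P_{a_n}(z)u$. For a trigonometric
polynomial $\phi$, let $\|\phi\|_*=\sum|\hat\phi(k)|$, and let $\deg\phi$ be
the largest $|k|$ with $\hat\phi(k)\ne0$. Then $\|a_n\|_*\le2^n\le H$ and
$\deg a_n\le CH^{13}$.

\emph{Step 1: averaging in one direction.} Fix a unit vector $e\in\R^2$. For
each $j\le n$, one of the linear forms $x_1$ and $x_2-H_jx_1$ has modulus at
least $1/(4H_j)$ at $e$. Call it $\ell_j$. In either case
$b_j\le\Phi_{m_j}\circ\ell_j$, because $m_j$ divides $H_j^{12}$. Let $\Psi_j$
be the primitive of $\Phi_{m_j}-1/m_j$ with mean zero, and put
\[
  G=\sum_{j\le n}\frac{\Psi_j\circ\ell_j}{2\ell_j(e)},\qquad
  A=a_n+2e\cdot\nabla G .
\]
Then $G$ is real, $\|G\|_*\le4H$ and $\deg G\le H^2$. Also
\[
  A\ge1-\sum_j\frac1{m_j}\ge\frac34,\qquad \|A\|_*+\|\nabla G\|_*\le CH^3 .
\]
With $D=-i\nabla$, the function $v=\exp(G)u$ satisfies
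\begin{equation}\label{eq:conj}
 \bigl(-\Delta+z^2+isA+2i\nabla G\cdot(D-se)+\phi_0\bigr)v=\exp(G)f,
\end{equation}
where $\phi_0=\Delta G-|\nabla G|^2+a_n\Re z$ has $\|\phi_0\|_*\le CH^6$.

\emph{Step 2: localization in frequency.} Put $\lambda=sH^{-6}\ge H^{17}$ and
$W_e=\exp(-|D-se|/\lambda)$. A frequency shift by $k$ changes the symbol of
$W_e$ by a factor between $\exp(-|k|/\lambda)$ and $\exp(|k|/\lambda)$. So if
$\deg\phi\le\lambda$, then
\[
 \|W_e\phi W_e^{-1}-\phi\|\le\frac{2\deg\phi}\lambda\|\phi\|_*,\qquad
 \|W_e\phi W_e^{-1}\|\le3\|\phi\|_* .
\]
Apply $W_e$ to \eqref{eq:conj}, pair with $W_ev$, and take imaginary parts.
Since $\Im z^2\ge-s/4$, this gives
\[
 s\Bigl(\frac12-\frac CH\Bigr)\|W_ev\|
 \le CH^3\bigl\||D-se|W_ev\bigr\|+\exp(4H)\|f\| .
\]
Splitting the frequencies at $|k-se|=H^2\lambda$, we have
\[
 \bigl\||D-se|W_ev\bigr\|\le sH^{-4}\bigl(\|W_ev\|+\exp(-H^2)\|v\|\bigr).
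\]
Finally $\|v\|\le\exp(4H)\|u\|$ and $\|W_e\exp(-G)W_e^{-1}\|\le\exp(12H)$.
For large $H$ we conclude that
\begin{equation}\label{eq:local}
 \|W_eu\|\le C\exp(16H)\bigl(s^{-1}\|f\|+\exp(-H^2)\|u\|\bigr).
\end{equation}

\emph{Step 3: summation over directions.} Let $\Pi$ project onto the annulus
$||k|-s|\le\lambda$. This annulus is covered by $CH^6$ discs
$|k-se|\le2\lambda$. So $\|\Pi u\|$ is at most $CH^6$ times the right side of
\eqref{eq:local}. Outside the annulus $||k|^2-s^2|\ge s\lambda$, and therefore
\[
  \|(1-\Pi)u\|\le\frac{\|f\|+Cs\|u\|}{s\lambda}.
\]
For large $H$, the terms containing $\|u\|$ in these two bounds can be
absorbed.
\end{proof}

\subsection{Low frequencies and the gap}

For $n=0$, \eqref{eq:ind} is the elementary bound $||k|^2+z+z^2|\ge c|z|$ for
$k\in\mathbb Z^2$ and $z\in\Sigma$. Suppose that \eqref{eq:ind} holds for
$n-1$. Let $z\in\Sigma$, $s=\Im z$ and $f=P_{a_{n-1}}(z)u$. Then
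$\|(\Delta+s^2)u\|\le\|f\|+C\langle s\rangle\|u\|$, so \ref{E:Sogge} gives
\[
  |z|\,\|u\|_{L^6}\le C(1+C_{n-1})\langle s\rangle^{1/6}\|f\| .
\]
We have $|a_n-a_{n-1}|\le b_n$ and $\|b_n\|_{L^3}\le CH_n^{-4}$. For
$|s|\le H_n^{23}$, H\"older's inequality now gives
\[
  \|z(a_n-a_{n-1})u\|\le C(1+C_{n-1})H_n^{-1/6}\|f\| .
\]
Choose $H_n$ so large that Lemma~\ref{lem:high} applies and the coefficient on
the right is at most $2^{-n}$. Then
\begin{equation}\label{eq:step}
 \|P_{a_n}(z)u\|\ge(1-2^{-n})\|P_{a_{n-1}}(z)u\|,\qquad
 z\in\Sigma,\ |\Im z|\le H_n^{23}.
\end{equation}
Together with Lemma~\ref{lem:high}, this proves \eqref{eq:ind} for $n$.

Fix $z\in\Sigma$. Then \eqref{eq:step} holds for all large $n$, and
$\prod(1-2^{-n})>0$. Also $P_{a_n}(z)u\to P_a(z)u$ by dominated convergence.
Hence $P_a(z)$ is injective. Since $a\ge0$ is nontrivial, it follows that
$\spec(\cA_a)\subset\{\Re z<-1/8\}$.

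\subsection{Slowly decaying waves}

Write $H=H_n$, and use $(x_1,\theta)=(x_1,x_2-Hx_1)$ as coordinates on $\T^2$.
Fix $0\ne\chi\in C_c^\infty(-1,1)$, and put
\[
 u=\chi(H^{1/2}x_1)\,\chi(H^{25/2}\theta)\,e^{iJ(x_1+Hx_2)},\qquad
 J=H^{27},\quad s=J\sqrt{1+H^2}.
\]
On the support of $u$ we have $a\le1-b_n\le(m_n^2+1)/H\le2H^{-1/2}$. The
vector field $\partial_{x_1}+H\partial_{x_2}$ annihilates $\theta$, and
$|\nabla\theta|\le2H$. Therefore
\[
 \|P_a(is)u\|\le C\bigl(JH^{1/2}+H^{27}+sH^{-1/2}\bigr)\|u\|
 \le CsH^{-1/2}\|u\| .
\]
Lemma~\ref{lem:quasi}, at $t_n=cH_n^{1/2}$, gives
$\|e^{t_n\cA}\cA^{-1}\|\ge cH_n^{-28}\ge c't_n^{-56}$ for large $n$. Now
\eqref{eq:powers} completes the proof of Theorem~\ref{thm:B}. \qed

\part{What the spectrum determines}\label{part:two}

\section{From a gap to polynomial decay: proof of Theorem \ref{thm:C}}

Suppose that $\spec(\cA)\subset\{\Re z\le-\gamma\}$, where $0<\gamma\le1$. Put
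$K=\|a\|_\infty+5$, and let $\Pi$ be the spectral projector of $\cA_0$ onto
$i[s-K,s+K]$. By \ref{E:Weyl}, its rank is at most
$N=C\langle s\rangle^{d-1}$.

The operator $\cA_0-K\Pi$ is normal, and its spectrum is at distance at least
$K$ from $is$. So for $|z-is|\le4$ the inverse $R(z)=(z-\cA+K\Pi)^{-1}$ exists
and has norm at most $1$. We have $z-\cA=(1-K\Pi R(z))R(z)^{-1}$. Let
$f(z)=\det(1-K\Pi R(z))$. Its zeros are eigenvalues of $\cA$, and
\ref{E:trace} gives
\[
 |f(z)|\le(1+K)^N,\qquad \|(z-\cA)^{-1}\|\le\frac{(1+K)^N}{|f(z)|}.
\]
At $z=is+1$ we have $(1-K\Pi R(z))^{-1}=1+K\Pi(z-\cA)^{-1}$ and
$\|(z-\cA)^{-1}\|\le1$. Hence $|f(is+1)|\ge(1+K)^{-N}$.

By the gap, $N\log(1+K)-\log|f|$ is harmonic and nonnegative on the disc
$|z-is-1|<1+\gamma$. Harnack's inequality bounds it by $C_\gamma N$ on
$|z-is|\le\gamma/2$. Thus $\|(z-\cA)^{-1}\|\le e^{C_\gamma N}$ there. Since
$\|(z-\cA)^{-1}\|\le1/\Re z$ for $\Re z>0$, Lemma~\ref{lem:max} gives
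$\|(is-\cA)^{-1}\|\le CN$. The decay estimate follows from \ref{E:BT}. \qed

\section{Eigenvalues on products: proof of Theorem \ref{thm:D}}

We treat the transverse frequency as a complex parameter. When it is purely
imaginary, a real eigenvalue exists by the variational principle. A trace
carries this information back to real transverse frequencies.

\subsection{A minimum-modulus lemma}

Let $\Omega=\{1/2<|\zeta|<3,\ |\arg\zeta|<3\pi/4\}$.

\begin{lemma}\label{lem:min}
Let $n\ge1$, and let $F$ be holomorphic on $\Omega$ with $|F|\le e^{C_0n}$ and
$|F(1)|\ge1/2$. Then $|F(it)|\ge e^{-Cn}$ for all $t$ in a subinterval of
$[1,2]$ of length $c/n^2$. The constants depend only on $C_0$.
\end{lemma}

\begin{proof}
Fix a domain $\Omega'\Subset\Omega$ containing $1$ and $i[1,2]$. By Jensen's
formula, applied after mapping $\Omega$ conformally onto a disc, $F$ has
$N\le Cn$ zeros in $\Omega'$. Let $Z$ be the monic polynomial with these
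zeros, and write $F=ZG$.

Near $\partial\Omega$ we have $|Z|\ge c^N$, so $|G|\le e^{Cn}$ on $\Omega$ by
the maximum principle. Also $|G(1)|\ge e^{-Cn}$, and $G$ has no zeros in
$\Omega'$. Harnack's inequality gives $|G|\ge e^{-Cn}$ on $i[1,2]$.

By Chebyshev's theorem, the maximum of $|Z|$ on $i[1,2]$ is at least $4^{-N}$.
By Markov's inequality, $|Z'|$ is at most $2N^2$ times this maximum there. So
$|Z|\ge4^{-N}/2$ on a subinterval of length $c/n^2$.
\end{proof}

\subsection{The trace argument}

Let $S$ be large and put $R=S/\Lambda(S)$. Since
$0<\Lambda(S)\le S\|a\|_\infty$, we have $R\ge1/\|a\|_\infty$.

\emph{Step 1: linearization.} For $\zeta\in\Omega$ let
$T_\zeta=-\Delta_M+S\zeta a$. With $\theta=\arg\zeta$,
\[
 \Re\bigl(e^{-i\theta/2}\langle T_\zeta u,u\rangle\bigr)
 =\cos\frac\theta2\Bigl(\|\nabla u\|^2+S|\zeta|\int a|u|^2\Bigr)
 \ge c\,\langle T_1u,u\rangle .
\]
By Lax--Milgram, $T_1^{1/2}T_\zeta^{-1}T_1^{1/2}$ is uniformly bounded. Fix an
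integer $p>\frac12\dim M$. Since $T_1\ge-\Delta_M+a>0$, we obtain
\[
  \|T_\zeta^{-1}\|\le C/\Lambda(S),\qquad
  \|T_\zeta^{-1}\|_{\mathfrak S_p}\le C .
\]
On $L^2(M)\oplus L^2(M)$ define
\[
 K_\zeta=\begin{pmatrix}T_\zeta^{-1}(a+2S\zeta)&-T_\zeta^{-1}\\1&0\end{pmatrix}.
\]
A number $\nu\ne0$ is an eigenvalue of $K_\zeta$ exactly when
$T_\zeta-\nu^{-1}(a+2S\zeta)+\nu^{-2}$ has a kernel. This operator equals
\begin{equation}\label{eq:pencil}
  -\Delta_M+za+z^2-S^2\zeta^2,\qquad z=S\zeta-1/\nu .
\end{equation}
We have $\|K_\zeta\|\le CR$. Every entry of $K_\zeta^2$ contains a factor
$T_\zeta^{-1}$, so $\|K_\zeta^2\|_{\mathfrak S_p}\le CS^2$. By \ref{E:trace},
the nonzero eigenvalues of $K_\zeta$ satisfy
\begin{equation}\label{eq:sum}
  \sum|\nu|^{2p}\le\|K_\zeta^{2p}\|_{\mathfrak S_1}\le CS^{2p}.
\end{equation}
Let $n$ be an even integer in $[\log S,\log S+2]$, and put
\[
  F(\zeta)=R^{-n}\tr K_\zeta^n=\sum(\nu/R)^n .
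\]
This function is holomorphic on $\Omega$, and
$|F|\le CR^{-n}(CR)^{n-2p}S^{2p}\le e^{C_0n}$.

\emph{Step 2: positivity at $\zeta=1$.} For real $z>0$, the least eigenvalue of
\eqref{eq:pencil} is the continuous function $\Lambda(z)+z^2-S^2$. It is
positive at $z=S$. At $z=S-1/R$ it is at most $\Lambda(S)-S/R=0$. Hence $K_1$
has a real eigenvalue $\nu\ge R$. Since $n$ is even, the other real
eigenvalues contribute nonnegatively to $F(1)$.

If $\nu$ is not real, then neither is $z$. Taking imaginary parts as in
\eqref{eq:im} gives $\Re z\le0$, so $|\nu|\le1/S$. By \eqref{eq:sum}, these
eigenvalues contribute at most $CS^{4p}(RS)^{-n}=o(1)$. Thus $|F(1)|\ge1/2$.

\emph{Step 3: a transverse frequency.} Since $S/n^2\to\infty$,
Lemma~\ref{lem:min} and \ref{E:Weyl} give a transverse frequency
$\sigma\in[S,2S]$ with $|F(i\sigma/S)|\ge e^{-Cn}$. Let $\nu$ be an eigenvalue
of $K_{i\sigma/S}$ of largest modulus. By \eqref{eq:sum},
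\[
  e^{-Cn}R^n\le CS^{2p}|\nu|^{n-2p}.
\]
As $S\le e^n$ and $R\ge1/\|a\|_\infty$, this gives $|\nu|\ge cR$.

For $z=i\sigma-1/\nu$, the operator \eqref{eq:pencil} is
$-\Delta_M+\sigma^2+za+z^2$. Multiply an element of its kernel by an
eigenfunction of $-\Delta_Y$ with eigenvalue $\sigma^2$. The product lies in
the kernel of $P(z)$. Finally $|z-i\sigma|\le C/R$, and in particular $z\ne0$.
This proves Theorem~\ref{thm:D}. \qed

\subsection{Proof of Corollary \ref{cor:product}}

The variational principle gives
\begin{equation}\label{eq:var}
 \frac{\Lambda(S)}S=\inf_{\|u\|=1}\Bigl(S^{-1}\|\nabla u\|^2+\int a|u|^2\Bigr).
\end{equation}

(a) The right side of \eqref{eq:var} tends to $\essinf a$ as $S\to\infty$. So
by Theorem~\ref{thm:D}, a gap forces $\essinf a>0$. That condition gives
exponential stability by the classical energy estimate, and exponential
stability gives a gap.

(b) Test \eqref{eq:var} with a bump on an interval of radius $r$ where the
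average of $a$ is least. This gives
$\Lambda(S)/S\le C(S^{-1}r^{-2}+\Theta_a(r))$. Take $r=S^{-1/4}$. The doubling
condition gives $L(S^{1/4})\asymp L(S)$ and $L(S)=o(S^{1/2})$. Hence
$\Lambda(S)/S\le C/L(S)$, and Theorem~\ref{thm:D} provides an eigenvalue with
$\Im z\asymp S$ and $-\Re z\le C/L(S)$.

For the reverse inequality we use \cite[Theorem~B]{Shin}: the bound
$\Theta_a(r)\gtrsim L(1/r)^{-1}$ implies $\|(is-\cA)^{-1}\|\le CL(|s|)$ for
large $|s|$. At $s=\Im z$ this gives $-\Re z\ge c/L(S)$. \qed

\section{Conclusion}

A spectral gap for damped waves guarantees polynomial decay of regular data,
and in general no faster rate. The polynomial resolvent bound used in proofs
of exponential decay is therefore an independent hypothesis, even for analytic
coefficients. For transverse damping on a product, a gap is equivalent to
exponential stability, and on $\T\times Y$ every critical local-mass profile
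is realized by eigenvalues. Theorems~\ref{thm:A} and~\ref{thm:B} show that
this equivalence can fail if either the product structure of the metric or
the invariance of the damping is dropped.

\end{document}
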